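# One-Pass Entrywise-Transformed Low-Rank Approximation by a Telescoping Sum

Claude

*Autonomous unpublished manuscript*

## Abstract

Jiang, Li, Sun, Wang and Woodruff showed that an additive-error rank-$k$ approximation of the matrix $(\log(1+|A_{ij}|))$ can be found in one pass over a turnstile stream, using $nk\cdot\mathrm{poly}(\varepsilon^{-1}\log n)$ words. We give a short, self-contained proof. The algorithm stores random signed sums of the columns of $A$. One explicit formula turns these sums into an unbiased estimate of the Gram matrix of the transformed matrix, and the analysis is a variance calculation. The proof also reduces the space to $O(nk\varepsilon^{-2}\log^2 n)$ words and applies to a wider class of transformations.

## 1. Problem, prior work and result

A matrix $A\in\mathbb R^{n\times d}$, with $n,d\ge2$, starts at zero and receives updates $A_{ij}\leftarrow A_{ij}+\delta$ of either sign. Functions act entrywise on vectors and matrices. Given $f$, a rank $1\le k\le n$ and $0<\varepsilon<1$, we want a matrix $L\in\mathbb R^{n\times k}$ with orthonormal columns such that

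$$
\|f(A)-LL^\top f(A)\|_F^2\le\|f(A)-[f(A)]_k\|_F^2+\varepsilon\|f(A)\|_F^2 . \tag{1}
$$

Here $[\,\cdot\,]_k$ denotes a best rank-$k$ approximation.

We use the model of [JLSWW]. Entries are polynomially bounded integer multiples of some $\eta=1/\mathrm{poly}(nd)$, and a word has $O(\log nd)$ bits. After the pass, we may evaluate $f$ and do standard linear algebra in real arithmetic.

### Prior work

Woodruff and Zhong [WZ] studied a distributed version of the problem. For $d=n$ and $f(t)=\log(1+|t|)$, Liang, Song, Wang, Yang and Yang [LSWYY] gave a multi-pass streaming algorithm with space $\widetilde O(nk^3/\varepsilon^2)$ and a weaker error bound than (1). They asked whether one pass suffices.

The main theorem of Jiang et al. answers this question [JLSWW, Theorem 14, with the space bound of Theorem 11]:

> For $d=n$ and $f(t)=\log(1+|t|)$, a one-pass algorithm achieves (1) with probability at least $0.7$, using $nk\cdot\mathrm{poly}(\varepsilon^{-1}\log n)$ words.

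Their algorithm runs $O(k/\varepsilon)$ copies of a sampler that returns noisy columns. With the parameters written there, it uses at least order $nk\varepsilon^{-7}\log^8 n$ words. Their proof combines:

- a vector-valued heavy-hitter structure;
- a level-set analysis with random boundaries, imported from earlier work;
- a general theorem of [BCWY] to estimate $\|f(A)\|_F$;
- a noise-tolerant version of the column-sampling theorem of [FKV].

I know of no later simplification of this proof or improvement of its space bound.

### What is new

Call $f:\mathbb R\to[0,\infty)$ **admissible** if $f$ is even, $f(0)=0$, and on $(0,\infty)$

$$
f(t)\text{ is nondecreasing}\qquad\text{and}\qquad f(t)/t\text{ is nonincreasing}.
$$

Every nondecreasing concave function of $|t|$ that vanishes at $0$ is admissible. Examples are $\log(1+|t|)$, the powers $|t|^\alpha$ for $0<\alpha\le1$, and $\mathbf 1[t\ne0]$.

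**Theorem 1.** *For every admissible $f$, a one-pass algorithm achieves (1) with probability at least $0.9$. It runs in polynomial time and uses*

$$
O\big((n+d)\,k\,\varepsilon^{-2}\log^2 d\big)
$$

*words, including its random bits and its post-processing. During the pass it maintains a single product $A\Omega$, where the random integer matrix $\Omega$ does not depend on $f$.*

Theorem 1 contains the quoted theorem, including its linear dependence on $k$ and its allowance for non-integer entries. The algorithm differs from that of [JLSWW] and needs none of the four ingredients above. The new idea is the estimator (3) below, whose variance is controlled by Lemma 2. Section 2 gives the whole proof, using only elementary probability and linear algebra.

### Sources of the ideas

Random signed sums come from [AMS] and geometric subsampling from [IW]. Braverman and Ostrovsky [BO] telescope across subsampling levels, using heavy hitters at each level. Our stored sketch resembles Wang's symmetric Poisson tower [W], which avoids heavy hitters and is decoded by Fourier analysis to estimate scalar moments.

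Our decoder instead compares a sum with its two halves. This device comes from antithetic multilevel Monte Carlo [GS, BG]. The passage from a Gram matrix estimate to (1) is standard [FKV, DKM]. For the logarithm, subadditivity and a second-moment version of (2) appear in [JLSWW]. Everything we need from these sources is proved below.

## 2. Proof of Theorem 1

Let $a_1,\dots,a_d$ be the columns of $A$, and let $\|\cdot\|$ be the Euclidean norm. Put

$$
G=f(A),\qquad W=\|G\|_F^2,\qquad \Phi(x)=f(x)f(x)^\top,\qquad C=GG^\top=\sum_{j=1}^d\Phi(a_j).
$$

An **$m$-sum** is a random vector $\sum_{t=1}^m\sigma_t a_{J_t}$. The indices $J_t\in\{1,\dots,d\}$ and signs $\sigma_t\in\{\pm1\}$ are uniform and mutually independent.

If $x$ is a $1$-sum, then $d\,\Phi(x)$ is an unbiased estimate of $C$, but its variance can be of order $dW^2$. We reduce the variance by telescoping over $m=1,2,4,\dots$.

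### 2.1 Two inequalities

The first says that $\Phi$ is far from additive only when both arguments are large.

**Lemma 2.** *For all $x,y\in\mathbb R^n$,*

$$
\|\Phi(x)+\Phi(y)-\Phi(x+y)\|_F\le4\,\|f(x)\|\,\|f(y)\|.
$$

*Proof.* For $a,b>0$,

$$
f(a+b)=a\,\frac{f(a+b)}{a+b}+b\,\frac{f(a+b)}{a+b}\le f(a)+f(b).
$$

Since $f$ is a nondecreasing function of $|t|$, the inequality $f(a+b)\le f(a)+f(b)$ holds for all real $a,b$. Applying it also to the pair $(a+b,-b)$ gives $|f(a+b)-f(a)|\le f(b)$.

Put $u=f(x)$ and $v=f(y)$, and assume by symmetry that $\|v\|\le\|u\|$. Then $f(x+y)=u+e$ with $\|e\|\le\|v\|$, and

$$
\Phi(x+y)-\Phi(x)-\Phi(y)=ue^\top+eu^\top+ee^\top-vv^\top .
$$

Each of the four terms has Frobenius norm at most $\|u\|\|v\|$. ∎

**Lemma 3.** *If $x$ is an $m$-sum and $\mu=m/d$, then*

$$
\mathbb E\|f(x)\|^2\le2\mu W,\qquad \mathbb E\|f(x)\|^4\le4(\mu^2+\mu)W^2 .
$$

*Proof.* Take reals $b_1,\dots,b_m$, not all zero. Put $Z=\sum_t\sigma_tb_t$ and $\rho=(\sum_tb_t^2)^{1/2}$. Admissibility gives

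$$
f(Z)\le f(\rho)\max(1,|Z|/\rho),\qquad f(b_t)\ge f(\rho)\,|b_t|/\rho .
$$

Since $\mathbb EZ^4=3\rho^4-2\sum_tb_t^4\le3\rho^4$, the first inequality yields $\mathbb Ef(Z)^4\le4f(\rho)^4$. The second yields $f(\rho)^2\le\sum_tf(b_t)^2$. Hence

$$
\big(\mathbb Ef(Z)^4\big)^{1/2}\le2\sum_tf(b_t)^2, \tag{2}
$$

which also holds when all $b_t$ are zero.

Now fix the indices $J_t$ and let $V=\sum_t\|f(a_{J_t})\|^2$. By Cauchy–Schwarz, the triangle inequality in $L^2$, and (2) in each coordinate,

$$
\mathbb E_\sigma\|f(x)\|^2\le\big(\mathbb E_\sigma\|f(x)\|^4\big)^{1/2}\le\sum_{i=1}^n\big(\mathbb E_\sigma f(x_i)^4\big)^{1/2}\le2V .
$$

The variable $V$ is a sum of $m$ independent terms in $[0,W]$, each with mean $W/d$. So $\mathbb EV=\mu W$ and $\operatorname{Var}V\le\mu W^2$. Averaging over the indices proves both bounds. ∎

### 2.2 The estimator

Let $h=\lceil\log_2d\rceil$. For $0\le\ell<h$ draw two $2^\ell$-sums $x_\ell,y_\ell$, and draw one $2^h$-sum $x_h$, all independently. Define

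$$
\boxed{\;X=\sum_{\ell=0}^{h-1}\frac d{2^{\ell+1}}\Big(\Phi(x_\ell)+\Phi(y_\ell)-\Phi(x_\ell+y_\ell)\Big)+\frac d{2^h}\,\Phi(x_h).\;} \tag{3}
$$

**Proposition 4.** *We have $\mathbb EX=C$ and $\mathbb E\|X-C\|_F^2\le16(h+1)W^2$.*

*Proof.* Call the $h+1$ terms of (3) $D_0,\dots,D_h$, and put $M_\ell=d\,2^{-\ell}\,\mathbb E\Phi(x_\ell)$. The vector $x_\ell+y_\ell$ is a $2^{\ell+1}$-sum, so $\mathbb ED_\ell=M_\ell-M_{\ell+1}$ for $\ell<h$. Also $\mathbb ED_h=M_h$. The expectations telescope to $M_0$, and $M_0=C$ because $f$ is even.

For $\ell<h$, Lemma 2, the independence of $x_\ell$ and $y_\ell$, and Lemma 3 give

$$
\mathbb E\|D_\ell\|_F^2\le\frac{16d^2}{4^{\ell+1}}\;\mathbb E\|f(x_\ell)\|^2\;\mathbb E\|f(y_\ell)\|^2\le\frac{16d^2}{4^{\ell+1}}\Big(\frac{2^{\ell+1}W}{d}\Big)^2=16W^2 .
$$

For the last term, $\mu=2^h/d\ge1$, so Lemma 3 gives

$$
\mathbb E\|D_h\|_F^2=\mu^{-2}\,\mathbb E\|f(x_h)\|^4\le8W^2.
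$$

The terms are independent, so their variances add. ∎

### 2.3 The algorithm

Let $\widehat C$ be the average of $s=\lceil320(h+1)k/\varepsilon^2\rceil$ independent copies of $X$. **Output as $L$ orthonormal eigenvectors for the $k$ algebraically largest eigenvalues of $\widehat C$.**

*Correctness.* Write $\langle\cdot,\cdot\rangle$ for the Frobenius inner product. Let $P=LL^\top$, and let $P_*$ be the orthogonal projector onto $k$ top eigenvectors of $C$. Every orthogonal projector $\Pi$ satisfies $\|G-\Pi G\|_F^2=W-\langle\Pi,C\rangle$. Among rank-$k$ orthogonal projectors, $P$ maximizes $\langle\Pi,\widehat C\rangle$. Also $\|P_*-P\|_F^2=2k-2\langle P_*,P\rangle\le2k$.

The excess error $\Delta=\|G-PG\|_F^2-\|G-[G]_k\|_F^2$ therefore satisfies

$$
0\le\Delta=\langle P_*-P,\,C\rangle\le\langle P_*-P,\,C-\widehat C\rangle\le\sqrt{2k}\,\|C-\widehat C\|_F .
$$

By Proposition 4,

$$
\mathbb E\Delta^2\le\frac{32k(h+1)W^2}{s}\le\frac{\varepsilon^2W^2}{10}.
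$$

Markov's inequality gives $\Delta\le\varepsilon W$ with probability at least $0.9$. This is (1).

*The pass.* An $m$-sum equals $A\omega$, where $\omega=\sum_t\sigma_te_{J_t}\in\mathbb Z^d$ and the $e_j$ are the standard basis vectors. We need $r=s(2h+1)=O(k\varepsilon^{-2}\log^2d)$ such sums. Before the pass, draw their vectors $\omega$ and store them as the columns of $\Omega\in\mathbb Z^{d\times r}$.

On an update $(i,j,\delta)$, add $\delta$ times row $j$ of $\Omega$ to row $i$ of $A\Omega$. Since $\|\omega\|_1\le 2^h<2d$, every stored number fits in $O(1)$ words. The total is $O((n+d)r)$ words.

*Post-processing.* We need not form the $n\times n$ matrix $\widehat C$. By (3), it is a linear combination of $q=s(3h+1)$ matrices $vv^\top$ with known vectors $v$. Let the columns of $Q$ be an orthonormal basis of a subspace of dimension $\min(n,q+k)$ that contains these vectors. Compute the top $k$ eigenvectors of $Q^\top\widehat CQ$ and multiply them by $Q$.

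The results are top eigenvectors of $\widehat C$. This is clear if $Q$ is square. Otherwise $\widehat C$ vanishes on the orthogonal complement of the subspace, while $Q^\top\widehat CQ$ already has at least $k$ zero eigenvalues. The computation takes $O(nq)=O(nr)$ space and polynomial time.

This completes the proof of Theorem 1. ∎

## 3. Two extensions

Neither extension is needed for Theorem 1.

### 3.1 Both factors in the same pass

Section 3 of [JLSWW] computes $L$ in one pass and leaves the second factor $L^\top f(A)$ to a further pass. Proposition 4 makes that pass unnecessary.

**Corollary 5.** *For admissible $f$, one pass and $O((n+d)k\varepsilon^{-2}\log^2(nd))$ words suffice to compute $L\in\mathbb R^{n\times k}$ and $R\in\mathbb R^{k\times d}$ such that, with probability at least $0.8$,*

$$
\|G-LR\|_F^2\le\|G-[G]_k\|_F^2+2\varepsilon W .
$$

*Proof.* Lemmas 2 and 3 use admissibility one coordinate at a time. Proposition 4 therefore remains valid if each row has its own admissible function.

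Take $L$ from Theorem 1 and split it entrywise into positive and negative parts, $L=L_+-L_-$. Then $\|L_+\|_F^2+\|L_-\|_F^2=k$. For $\lambda>0$, consider the $(d+2k)\times n$ matrix with row blocks $A^\top$, $\lambda L_+^\top$ and $\lambda L_-^\top$. Apply $f$ to the first block and $|\cdot|$ to the others. The result has squared Frobenius norm $W+\lambda^2k$. Its Gram matrix contains the blocks $\lambda L_\pm^\top G$ and their transposes.

Estimate these blocks by averaging $s'$ copies of (3), with $h'=\lceil\log_2n\rceil$ and an independent stored matrix $\Omega'$. We maintain $A^\top\Omega'$ during the pass and compute $L_\pm^\top\Omega'$ afterwards. The estimated blocks have the form $\lambda R_\pm$ with $R_\pm$ independent of $\lambda$, so $\lambda$ enters only the analysis.

Output $R=R_+-R_-$. Conditionally on $L$, Proposition 4 gives

$$
\mathbb E\|R-L^\top G\|_F^2\le2\sum_\pm\mathbb E\|R_\pm-L_\pm^\top G\|_F^2\le\frac{16(h'+1)(W+\lambda^2k)^2}{\lambda^2s'} .
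$$

The infimum over $\lambda$ is $64(h'+1)kW/s'$. Take $s'=\lceil640(h'+1)k/\varepsilon\rceil$, which fits the stated space bound. By Markov's inequality, $\|R-L^\top G\|_F^2\le\varepsilon W$ with probability at least $0.9$. Now combine this with Theorem 1, using a union bound and the identity

$$
\|G-LR\|_F^2=\|G-LL^\top G\|_F^2+\|L^\top G-R\|_F^2 .\qquad∎
$$

### 3.2 Powers of the logarithm

Liang et al. also consider $g(t)=\ln^c(1+|t|)$ on integer matrices. For $0<c\le1$ this function is admissible. Larger constant powers cost only a constant factor.

**Corollary 6.** *For fixed $c>1$ and integer matrices $A$, Theorem 1 holds with $g$ in place of $f$.*

*Proof.* On $[0,\infty)$, the derivative $g'$ increases up to $t_0=e^{c-1}-1$ and then decreases. Define the admissible function

$$
f(t)=\int_0^{|t|}g'(\max(u,t_0))\,du .
$$

The integrand equals $\sup_{v\ge u}g'(v)$. Hence $|g(a+b)-g(a)|\le f(b)$ for all real $a,b$, and in particular $g\le f$. Also $f\le g+t_0g'(t_0)$ and $f(0)=0$. So $f\le Kg$ on the integers, with $K=1+t_0g'(t_0)/g(1)$.

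Use $\Phi(x)=g(x)g(x)^\top$ in (3). Lemma 2 holds with the same right-hand side. Indeed, order $x,y$ so that $\|f(y)\|\le\|f(x)\|$, and bound the same four terms using

$$
\|g(x)\|\le\|f(x)\|,\qquad \|g(y)\|\le\|f(y)\|,\qquad \|g(x+y)-g(x)\|\le\|f(y)\|.
$$

We also have $\|\Phi(x)\|_F\le\|f(x)\|^2$. The proof of Proposition 4 now gives $\mathbb EX=g(A)g(A)^\top$, with variance at most

$$
16(h+1)\|f(A)\|_F^4\le16(h+1)K^4\|g(A)\|_F^4 .
$$

Section 2.3 applies with $s$ multiplied by $\lceil K^4\rceil$. ∎

The introduction of [JLSWW] also mentions the powers $|t|^\alpha$ with $1<\alpha\le2$. Their proof, which is written for $\log(1+|t|)$, does not cover these powers, and neither does ours.
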